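\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Lempert theorem for more than three points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all taut manifolds on which the Lempert theorem extends to interpolation at many points. If, for some $m\geq4$, every weak $m$-extremal is an $m$-complex geodesic, then the manifold is biholomorphic to a polydisc. This is false for $m=3$. We also show that finite interpolation problems from the disc are decided by matrix Pick conditions if and only if the manifold is biholomorphic to a product of classical Cartan domains. No convexity, boundary regularity or homogeneity is assumed.
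\end{abstract}

\section{Introduction}

In what follows $\DD$ is the open unit disc, $\TT$ is its boundary, and $D$ is a connected complex manifold of dimension $n\geq1$, for instance a domain in $\CC^n$. We always assume that $D$ is \emph{taut}, i.e.\ that $\OO(\DD,D)$ is a normal family.

An \emph{$m$-point datum} $\la_j\mapsto z_j$ consists of pairwise distinct nodes $\la_1,\dots,\la_m\in\DD$ and targets $z_1,\dots,z_m\in D$. It is \emph{solvable} if some $f\in\OO(\DD,D)$ interpolates it. We use the terminology of \cite{ALY1} and \cite{KZ}. A disc $f\in\OO(\DD,D)$ is a \emph{weak $m$-extremal} if, for some $m$ nodes, no map into $D$ holomorphic near $\overline\DD$ agrees with $f$ at these nodes. It is an \emph{$m$-extremal} if this holds for every choice of $m$ nodes. It is an \emph{$m$-complex geodesic} if $F\circ f$ is a non-constant Blaschke product of degree less than $m$ for some $F\in\OO(D,\DD)$.

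The Lempert theorem \cite{Lem1,Lem2} says that weak $2$-extremals of a bounded convex domain are $2$-complex geodesics. The same is true in the symmetrised bidisc and the tetrablock (see \cite{JP}), and in the pentablock and the hexablock \cite{Edi}. Kosi\'nski and Zwonek \cite{KZ} investigated what remains of this for $m\geq3$. They noted that the statement holds in the polydisc for all $m$, and they showed that it fails in the Euclidean ball for $m\geq4$. It does hold in the ball for $m=3$ (\cite{War}, see also \cite{KZ2}), and Warszawski \cite{War} found convex domains where it fails for all $m\geq3$.

Agler, Lykova and Young \cite{ALY2} met the same question as a problem of duality. Let $\R_N$ be the open unit ball of $\CC^{N\times N}$ in the operator norm, so that $\R_1=\DD$. Let $\FF$ be a family of holomorphic maps $F:D\to\R_N$, where $N$ may depend on $F$. We say that $\FF$ \emph{decides $m$-point problems} if a datum $\la_j\mapsto z_j$ is solvable whenever all the data $\la_j\mapsto F(z_j)$, $F\in\FF$, are solvable. By the matrix Nevanlinna--Pick theorem this means that the necessary conditions
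\begin{equation}\label{pick}
\left[\frac{1-F(z_i)F(z_j)^*}{1-\la_i\bar\la_j}\right]_{i,j=1}^m\geq0,\qquad F\in\FF,
\end{equation}
are also sufficient. It is observed in \cite{ALY2} that scalar functions suffice for the polydisc, and it is proved there that they do not suffice for the symmetrised bidisc.

These results concern particular domains. The aim of this paper is a classification.

\begin{theorem}\label{thm1}
Let $m\geq4$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] every weak $m$-extremal of $D$ is an $m$-complex geodesic;
\item[(ii)] $\OO(D,\DD)$ decides $m$-point problems;
\item[(iii)] $D$ is biholomorphic to $\DD^n$.
\end{itemize}
\end{theorem}

The ball shows that $4$ cannot be replaced by $3$. Matrix-valued maps lead to the other class of domains studied in \cite{KZ}.

\begin{theorem}\label{thm2}
There is a family $\FF$ which decides $m$-point problems for every $m$ if and only if $D$ is biholomorphic to a product of classical Cartan domains (of types I--IV).
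\end{theorem}

So a Pick criterion of the form \eqref{pick} forces $D$ to be homogeneous. In particular no such criterion exists for the symmetrised bidisc, the tetrablock or any non-symmetric bounded convex domain, however many test maps are used.

\begin{corollary}\label{cor}
{\rm(a)} Let $m\geq4$. A bounded convex domain which is not biholomorphic to a polydisc has an $m$-extremal which is not an $m$-complex geodesic.

{\rm(b)} Let $V$ be a closed connected complex submanifold of a product $\R$ of classical Cartan domains. Then $V$ is a holomorphic retract of $\R$ if and only if every finite datum with targets in $V$ that is solvable in $\R$ is solvable in $V$.
\end{corollary}

Two nodes are not enough in (b), even for $\R=\DD^3$; see \cite{KZ3}.

Both proofs use discs that vanish to high order at one point. On such discs every test map acts linearly, so the problem passes to the tangent space. For Theorem~\ref{thm1} we then combine a maximum principle with the theorem of Aubrun, Lami, Palazuelos and Pl\'avala on tensor products of cones \cite{ALPP}. For Theorem~\ref{thm2} we prove that Nehari's theorem holds with values in a finite-dimensional subspace of a $C^*$-algebra only if the subspace is contractively complemented (Theorem~\ref{thm3}).

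Earlier characterizations of the polydisc assume that the Carath\'eodory indicatrix is a polydisc \cite{Sta}, or restrict the set of Carath\'eodory extremals \cite{ALY3}. Likewise, the structure theory in \cite{AF,FR} starts from a given contractive projection. Here the indicatrix has to be found and the projection has to be constructed.

Some notation: integrals over $\TT$ and $\TT^2$ are taken with respect to normalized Lebesgue measure. A \emph{Schur function} is a holomorphic map $\DD\to\overline\DD$. If $X$ is a finite-dimensional normed space, then $B$ is its open unit ball, $Y$ is its dual and $B^*$ is the closed unit ball of $Y$.

\section{Extremals and test maps. General case}

We begin with the link between the two formulations of the problem.

\begin{prop}\label{equiv}
For every $m\geq2$ conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm1} are equivalent. They imply {\rm(ii)} for all smaller $m$.
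\end{prop}

\begin{proof}
Call a datum \emph{strict} if the matrix \eqref{pick} is positive definite for every $F\in\OO(D,\DD)$, and let $W_m$ be the set of strict $m$-point data. It suffices to test the functions vanishing at a fixed point. They form a compact family, so $W_m$ is open. Recall that the Pick matrix of $h\in\OO(\DD,\DD)$ at $m$ nodes is singular exactly when $h$ is a Blaschke product of degree less than $m$. Hence a datum satisfying \eqref{pick} becomes strict when its nodes are replaced by $\la_j/t$, where $\max|\la_j|<t<1$. By tautness the solvable data form a closed set. Thus (ii) says that all data in $W_m$ are solvable.

Let a datum range over a compact subset of $W_{m-1}$ and let $z_m$ range over a compact subset of $D$. Adding $\la_m\mapsto z_m$ gives a strict datum once $|\la_m|$ is close enough to $1$. Indeed, the last diagonal entry of \eqref{pick} tends to infinity uniformly, while the other entries stay bounded. This proves the last assertion.

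It also shows, by induction, that every strict datum can be joined within $W_m$ to one whose targets are all equal. After a small perturbation we may assume that $|\la_m|>|\la_j|$ for $j<m$. Dilate the nodes until $\la_m$ is very close to $\TT$, and then keep $\la_m$ fixed. Continue the dilation of the other nodes up to $\la_j/|\la_m|$ (with the original $\la_m$), follow the path given by the inductive assumption, and finally move $z_m$.

Assume (i), and let $f$ solve a strict datum. Then $f$ is not an $m$-complex geodesic, so the datum has a solution holomorphic near $\overline\DD$. Hence all nearby data are solvable. In a domain one adds an interpolation polynomial to see this, and in a manifold one does the same in a product neighbourhood of the graph \cite{Roy}. So the solvable data are open and closed in $W_m$. They meet every component of $W_m$, and (ii) follows.

Assume (ii), and let $f$ be a weak $m$-extremal for the nodes $\la_j$. If $\la_j\mapsto f(\la_j)$ were strict, then $t\la_j\mapsto f(\la_j)$ would have a solution $g$ for some $t<1$, and $g(t\la)$ would contradict extremality. So the Pick matrix of some $F\circ f$ is singular, and $f$ is an $m$-complex geodesic.
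\end{proof}

\begin{remark}\label{convex}
In a bounded convex domain weak $m$-extremals are $m$-extremals, as was asked in \cite{KZ}. Indeed, let $g\in\OO(\overline\DD,D)$ agree with $f$ at $\mu_1,\dots,\mu_m$, and let $\la_1,\dots,\la_m$ be any nodes. The function
$$r(\la)=c\prod_{j=1}^m\frac{(\la-\la_j)(1-\bar\la_j\la)}{(\la-\mu_j)(1-\bar\mu_j\la)}$$
satisfies $0<r<1$ on $\TT$ for small $c>0$. The map $h=f+r(g-f)$ is bounded and holomorphic, and it agrees with $f$ at the points $\la_j$. Its boundary values lie in a compact convex subset of $D$, so $h(\DD)\subset\subset D$. For $t$ near $1$, the map $h(t\la)$ plus a small polynomial shows that $f$ is not a weak $m$-extremal for $\la_1,\dots,\la_m$.
\end{remark}

Now fix a point $o\in D$ and a family $\FF$ which decides $2$-point problems. Composing with automorphisms of $\R_N$, we may assume that $F(o)=0$ for all $F\in\FF$. Let $A$ be the $\ell^\infty$-product of the matrix algebras in which the members of $\FF$ take values, and put
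$$\Phi=(F)_{F\in\FF}:D\to A.$$
By the Cauchy estimates $\Phi$ is holomorphic, and $\|\Phi\|<1$ by the maximum principle. The map $\Phi$ is injective. Indeed, if $\Phi(p)=\Phi(p')$, then $0\mapsto p$, $\eps\mapsto p'$ is solvable for all $\eps$, and tautness gives $p=p'$.

\begin{lemma}\label{jets}
Suppose that $\FF$ decides $r$-point problems, $r\geq2$. Let $u:(\CC,0)\to(D,o)$ be a holomorphic germ. Assume that for each $F\in\FF$ there is $h_F\in\OO(\DD,\overline{\R_N})$ with $h_F=F\circ u+O(\la^r)$. Then some $f\in\OO(\DD,D)$ has the same jet of order $r-1$ at $0$ as $u$.
\end{lemma}

\begin{proof}
Fix $0<t<1$. By the Schwarz lemma $\|h_F(t\la)\|\leq t$ on $\DD$. The difference $F(u(t\la))-h_F(t\la)$ vanishes to order $r$ and is bounded by $2$ on a disc independent of $F$. Its Lagrange polynomial at the roots $\la_j$ of $\la^r=\eps^r$ therefore has coefficients $O(\eps^r)$, uniformly in $F$. Add this polynomial to $h_F(t\la)$. For small $\eps$ we see that all the data $\la_j\mapsto F(u(t\la_j))$ are solvable, and hence so is $\la_j\mapsto u(t\la_j)$. Now let $\eps\to0$ and then $t\to1$, using tautness twice.
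\end{proof}

If $d\Phi(o)v=0$, then Lemma~\ref{jets} gives discs centred at $o$ whose derivatives are arbitrary multiples of $v$, so $v=0$. We may thus identify $T_oD$ with the $n$-dimensional subspace
$$X=d\Phi(o)(T_oD)\subset A.$$
We choose a chart at $o$ with values in $X$ in which $\Phi(x)=x+O(\|x\|^2)$. The next lemma is in the spirit of \cite{Sta}.

\begin{lemma}\label{bihol}
If $P$ is a contractive linear projection of $A$ onto $X$, then $\Psi=P\circ\Phi$ maps $D$ biholomorphically onto $B$.
\end{lemma}

\begin{proof}
Let $p\neq o$ and $t=\|\Phi(p)\|$. For each $F\in\FF$ the disc $\la F(p)/t$ solves $0\mapsto0$, $t\mapsto F(p)$. Hence there is $f\in\OO(\DD,D)$ with $f(0)=o$ and $f(t)=p$. Write $\Phi\circ f=\la h$. Then $\|h\|\leq1$ and $\|h(t)\|=1$, so $\|h\|\equiv1$. Since $Ph(0)=h(0)$, we also have $\|Ph\|\equiv1$. Therefore $\|\Psi(p)\|=t$.

It follows that $\Psi^{-1}(0)=\{o\}$, and that $\{\|\Psi\|\leq r\}$ lies in the set $\{f(\la):f\in\OO(\DD,D),\ f(0)=o,\ |\la|\leq r\}$, which is compact for $r<1$. So $\Psi:D\to B$ is proper. Its fibres are finite because $\Phi$ is injective. Thus $\Psi$ is a branched covering, and its degree is one because $d\Psi(o)$ is the identity.
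\end{proof}

\section{Four nodes and the polydisc}

For a normed space $X$ of dimension $n$ put
$$\WW=\{(v,w)\in X\times X:\ |Lv|^2+|Lw|\leq1\text{ for all }L\in B^*\}.$$
Thus $(v,w)\in\WW$ means that every $Lv+\la Lw$ is the $1$-jet of a Schur function. We consider the following property:
\begin{itemize}
\item[(P)] if $(v,w)\in\WW$ and $v\in B$, then there is $g\in\OO(\DD,B)$ with $g(0)=v$ and $g'(0)=w$.
\end{itemize}

\subsection{Passing to the tangent space}

\begin{prop}\label{P}
If $\FF=\{F\in\OO(D,\DD):F(o)=0\}$ decides $2$-point and $4$-point problems, then the space $X$ of Section 2 has property {\rm(P)}.
\end{prop}

\begin{proof}
Let $(v,w)\in\WW$ with $v\in B$. Apply Lemma~\ref{jets} with $r=4$ to the germs $\pm(v\la^2+w\la^3)$. We get discs $f^\pm$ with $f^\pm=\pm(v\la^2+w\la^3)+O(\la^4)$ in the chart. The nonlinear terms of $\Phi$ make the same contribution to $\Phi\circ f^+$ and to $\Phi\circ f^-$ modulo $\la^6$. Hence
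$$\frac{\Phi\circ f^+-\Phi\circ f^-}{2\la^2}=g+O(\la^4),$$
where $g=v+w\la+\dots$ is a cubic polynomial with coefficients in $X$. The left side is bounded by $1$ on $\DD$. Extend each $L\in B^*$ to $A$ without increasing its norm and apply the Schwarz--Pick lemma. We find that there is $C>0$ such that, for small $\la$,
\begin{equation}\label{osc}
\left(g(\la),\frac{(1-|\la|^2)g'(\la)}{1+C|\la|^3}\right)\in\WW .
\end{equation}

We now argue as in the Ahlfors--Schwarz lemma (compare \cite{Wong}). Let $\nu$ be normalized Lebesgue measure on $B^*$, let $p=2n+1$, and define
$$\rho(v)=\log\int_{B^*}(1-|Lv|^2)^{-p}\,d\nu(L),\qquad v\in B.$$
This function is smooth and non-negative. If $L_0\in B^*$ and $L_0v=\|v\|=1-\eps$, then $1-|Lv|^2\leq6\eps$ on $(1-\eps)L_0+\eps B^*$, a set of measure $\eps^{2n}$. So $\rho\to\infty$ at $\partial B$. The Levi form of $(1-|Lv|^2)^{-p}$ at $v$ in the direction $w$ equals
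$$p(1+p|Lv|^2)(1-|Lv|^2)^{-p-2}|Lw|^2.$$
Therefore the Levi form of $\rho$ is at most $p(p+1)$ when $(v,w)\in\WW$.

Let $G$ be a non-constant function with values in $\DD$, holomorphic near $\overline B$. Put $s(v,w)=|dG(v)w|/(1-|G(v)|^2)$. For $\delta>0$ the function $se^{-\delta\rho}$ attains a positive maximum over $\WW\cap(B\times X)$ at some point $(v,w)$. Take $g$ as above for this point. By \eqref{osc} the function
$$\log|(G\circ g)'|-\log(1-|G\circ g|^2)+\log(1-|\la|^2)-\delta\rho\circ g,$$
which is smooth near $0$, exceeds its value at $0$ by at most $O(|\la|^3)$. Its Laplacian at $0$ is therefore non-positive, which gives $s(v,w)^2\leq1+\delta p(p+1)$. Consequently $se^{-\delta\rho}\leq(1+\delta p(p+1))^{1/2}$ on all of $\WW\cap(B\times X)$. Letting $\delta\to0$ we get $s\leq1$ there.

By dilation this extends to all $G\in\OO(B,\DD)$. So the Carath\'eodory metric of $B$ is at most $1$ at every $(v,w)\in\WW$ with $v\in B$. By the Lempert theorem it equals the Kobayashi metric, and (P) follows.
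\end{proof}

\subsection{Spaces with property (P)}

A closed convex cone in a finite-dimensional real vector space is \emph{proper} if it has interior points and contains no line. For proper cones $C_1,C_2$, the minimal tensor product is the convex hull of the tensors $c_1\otimes c_2$ with $c_i\in C_i$. It is closed. The maximal tensor product consists of the tensors on which $\ell_1\otimes\ell_2$ is non-negative for all $\ell_i$ in the dual cones. We shall use the following result \cite[Theorem~1]{ALPP}: \emph{the two products coincide if and only if one of the cones is generated by a basis.}

\begin{prop}\label{linf}
A space with property {\rm(P)} is isometric to $\ell^\infty_n$.
\end{prop}

\begin{proof}
Fix a Euclidean norm $|\cdot|$ on $X$ and a point $w\in\overline B$ at which it is maximal. Put $E=\{L\in B^*:Lw=1\}$.

\emph{Step 1: $E$ spans $Y$.} Suppose that $Lv=0$ for all $L\in E$, and fix $\delta>0$. By compactness $|Lv|^2\leq\delta$ whenever $L\in B^*$ and $|Lw|$ is close enough to $1$. Hence $(\eps v,(1-\delta\eps^2)w)\in\WW$ for small $\eps>0$. Let $g$ be given by (P), and put $\varphi(\zeta)=\bar\zeta g(\zeta)$ on $\TT$. Then $|\varphi|\leq|w|$, the mean of $\varphi$ is $(1-\delta\eps^2)w$, and $\hat\varphi(-1)=\eps v$. Therefore
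$$\eps^2|v|^2\leq\int|\varphi-w|^2\leq2|w|^2-2\re\int\langle\varphi,w\rangle=2\delta\eps^2|w|^2.$$
As $\delta$ is arbitrary, $v=0$.

\emph{Step 2: $X=X_\RR\oplus iX_\RR$, where $X_\RR=\{a:La\in\RR\text{ for all }L\in E\}$.} Let $v\in B$. Since $(\eps v,(1-\eps^2)w)\in\WW$, there is a disc $\eps v+(1-\eps^2)w\la+u_\eps\la^2+\dots$ in $B$. The Taylor coefficients of a Schur function satisfy
$$\left|a_2+\frac{\bar a_0a_1^2}{1-|a_0|^2}\right|\leq1-|a_0|^2-\frac{|a_1|^2}{1-|a_0|^2}.$$
Thus $Lu_\eps=-\eps\overline{Lv}+O(\eps^2)$ for $L\in E$. By Step 1 the vectors $-u_\eps/\eps$ converge to some $v^*$, and $Lv^*=\overline{Lv}$ on $E$. So $v+v^*$ and $i(v-v^*)$ lie in $X_\RR$. The sum is direct by Step 1.

\emph{Step 3: $E$ is a simplex whose vertices form a basis of $Y$.} The cone $\Omega=\{a\in X_\RR:La\geq0\text{ for all }L\in E\}$ is proper, and its dual cone has base $E$. Let $C=\{(t,\zeta)\in\RR\times\CC:|\zeta|\leq t\}$. The maximal tensor product of $\Omega$ and $C$ consists of the pairs $(c_0,c_1)\in X_\RR\times X$ with $|Lc_1|\leq Lc_0$ on $E$.

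Take a pair for which all these inequalities are strict. For $L\in B^*$ with $Lw\geq0$ we have
$$|L(w-\eps c_0)|^2+2\eps|Lc_1|=(Lw)^2-2\eps\big(Lw\,\re Lc_0-|Lc_1|\big)+O(\eps^2).$$
The expression in brackets is positive near $E$, and away from $E$ the number $Lw$ stays away from $1$. So for small $\eps$ the left side is less than $1$ for all $L\in B^*$. By (P) there is a disc $g=w-\eps(c_0+2c_1\la+\dots)$ in $B$. Let $\omega$ be the $X_\RR$-component of the boundary values of $(w-g)/\eps$. Since $\re Lg\leq1=Lw$ for $L\in E$, the function $\omega$ takes values in $\Omega$. Moreover
$$(c_0,c_1)=\int\omega(\zeta)\otimes(1,\bar\zeta).$$
Thus $(c_0,c_1)$ lies in the minimal tensor product. Such pairs are dense in the maximal one, so the two products coincide. Since $C$ is not generated by a basis, $\Omega$ is. This proves the claim. Denote the vertices of $E$ by $e_1,\dots,e_n$.

\emph{Step 4: a disc with $n$ different left inverses.} Choose $v$ for which the numbers $e_jv$ are pairwise distinct. Put $x=\frac1n\sum e_j$ and $\sigma=\frac1n\sum|e_jv|^2$. For small $\eps>0$ let $w_\eps$ maximize $\re x$ on the convex body
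$$\{u:(\eps v,u)\in\WW\}=\{u:\re Lu\leq1-\eps^2|Lv|^2\text{ for all }L\in B^*\}.$$
The origin satisfies these constraints strictly. By the Lagrange multiplier rule $x=\int L\,d\mu_\eps(L)$, where $\mu_\eps$ is a positive measure on a finite set of functionals $L\in B^*$ with $Lw_\eps=1-\eps^2|Lv|^2$. We have $\|\mu_\eps\|\geq x(w)=1$ and
$$\|\mu_\eps\|-\eps^2\int|Lv|^2\,d\mu_\eps=x(w_\eps)\leq1-\eps^2\sigma.$$
So any weak limit $\mu$ of $\mu_\eps$, as $\eps\to0$, is a probability measure with barycentre $x$ and with $\int|Lv|^2d\mu\geq\sigma$. It is carried by $E$ because $x(w)=1$. For $L=\sum t_je_j\in E$ we have $|Lv|^2\leq\sum t_j|e_jv|^2$, with equality only at the vertices. Hence $\mu$ is the uniform measure on the vertices.

For a suitable small $\eps$ the support of $\mu_\eps$ therefore contains a basis $L_1,\dots,L_n$ of $Y$ for which the numbers $\eps L_jv$ are pairwise distinct. Use the $L_j$ as coordinates on $X$, so that $B\subset\DD^n$. For $\alpha\in\DD^n$ put
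$$b_\alpha(\la)=\left(\frac{\la+\alpha_j}{1+\bar\alpha_j\la}\right)_{j=1}^n.$$
By the Schwarz--Pick lemma, the disc given by (P) for $(\eps v,w_\eps)$ is $b_\alpha$ with $\alpha_j=\eps L_jv$.

\emph{Step 5: deforming the disc.} Let $U$ be the set of $\alpha\in\DD^n$ with pairwise distinct coordinates, and let $S=\{\alpha\in U:b_\alpha(\DD)\subset\overline B\}$. The set $U$ is connected, and $S$ is non-empty and closed in $U$. We show that $S$ is open. Then $\alpha=b_\alpha(0)\in\overline B$ for all $\alpha\in U$, and so $B=\DD^n$.

Fix $\alpha\in S$ and write $b_\alpha=(b_1,\dots,b_n)$. In our coordinates $B^*$ lies in the compact set $K=\{\ell\in\CC^n:\|\sum\ell_ib_i\|_\infty\leq1\}$. Put
$$N_\beta(\ell)=\Big|\sum\ell_i\beta_i\Big|^2+\Big|\sum\ell_i(1-|\beta_i|^2)\Big|.$$
It suffices to prove that $N_\beta\leq1$ on $K$ for $\beta$ near $\alpha$. Indeed, then $(b_\beta(0),b_\beta'(0))\in\WW$. Also $\beta\in B$ for such $\beta$, because $|\ell\cdot\alpha|<1$ on $K$: the function $\sum\ell_ib_i$ cannot be a unimodular constant. By the Schwarz--Pick lemma the disc given by (P) is $b_\beta$.

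The $b_i$ have distinct poles, so the degree of $\sum\ell_ib_i$ is the number of non-zero $\ell_i$. Hence $N_\alpha\leq1$ on $K$, with equality only at unimodular multiples of the coordinate vectors. We need only consider $\ell\in K$ near one of these. After a rotation, $\ell_j=1-s$ with $s$ real, and $r=|s|+\sum_{i\neq j}|\ell_i|$ is small. Let
$$R=s-\sum_{i\neq j}\ell_i\,b_i/b_j.$$
Then $\re R\geq0$ on $\TT$, since $|1-R|\leq1$ there. On $\TT$ we have $|1+\bar\alpha_j\zeta|^2/b_j=\bar\zeta(1+\bar\alpha_j\zeta)^2$. Using this and expanding $N_\beta$, we obtain
\begin{align*}
N_\beta(\ell)&=1-s(1+|\beta_j|^2)+\re\sum_{i\neq j}\ell_i(1-|\beta_i|^2+2\bar\beta_j\beta_i)+O(r^2)\\
&=1-\int\re R\;|1+\bar\alpha_j\zeta|^2+O(r^2+r|\beta-\alpha|).
\end{align*}

The real-linear map $(s,(\ell_i)_{i\neq j})\mapsto\re R|_\TT$ is injective. Indeed, if $\re R=0$ on $\TT$, then the poles of $R$ are symmetric with respect to $\TT$. The only possible pole in $\DD$ is $-\alpha_j$, whereas $\ell_i\neq0$ produces a pole at the reflection of $-\alpha_i$. So all $\ell_i$ with $i\neq j$ vanish, and then $s=0$. By injectivity and positivity the integral above is at least $cr$ for some $c>0$. Thus $N_\beta(\ell)\leq1$ when $r$ and $|\beta-\alpha|$ are small.
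\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Conditions (i) and (ii) are equivalent by Proposition~\ref{equiv}. Pick's theorem, applied to each coordinate, shows that (iii) implies (ii). Assume (ii). By Propositions~\ref{equiv}, \ref{P} and \ref{linf}, the space $X$ is isometric to $\ell_n^\infty$. Norm-preserving extensions of its coordinate functionals define a contractive projection of $A$ onto $X$. Now apply Lemma~\ref{bihol}.
\end{proof}

\section{Matrix test maps and the classical Cartan domains}

In a $C^*$-algebra we write $\{a,b,c\}=ab^*c+cb^*a$. A \emph{$J^*$-algebra} is a closed space of operators between two Hilbert spaces which is stable under this product. Up to linear isomorphism, the unit balls of finite-dimensional $J^*$-algebras are exactly the products of classical Cartan domains, and each of these can be realized with matrices \cite{Har1,Har2}.

For a normed space $Z$, let $\mathcal P(Z)$ be the space of $Z$-valued trigonometric polynomials on $\TT$, with the supremum norm. Let $\mathcal P_+(Z)$ consist of those having only strictly positive frequencies. The main step is the following converse to Nehari's theorem.

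\begin{theorem}\label{thm3}
Let $X$ be a finite-dimensional subspace of a $C^*$-algebra $A$. Suppose that
\begin{equation}\label{nehari}
\operatorname{dist}(\psi,\mathcal P_+(X))=\operatorname{dist}(\psi,\mathcal P_+(A)),\qquad\psi\in\mathcal P(X).
\end{equation}
Then $X$ is the range of a contractive projection on $A$, and $X$ is isometric to a $J^*$-algebra of matrices.
\end{theorem}

We need two standard facts (cf.\ \cite{AF,FR,BF}). First, in the universal representation of a $C^*$-algebra every bounded functional has the form $\Lambda(c)=\langle c\xi,\eta\rangle$ with $\|\xi\|^2=\|\eta\|^2=\|\Lambda\|$. If $\|\psi\|\leq1$ and $\Lambda(\psi)=\|\Lambda\|$, then $\psi\xi=\eta$ and $\psi^*\eta=\xi$. It follows that for all $b,c$
\begin{equation}\label{norming}
\Lambda(\psi c^*\psi)=\overline{\Lambda(c)},\qquad\Lambda\{\psi,b,c\}=\overline{\Lambda\{\psi,c,b\}}.
\end{equation}

Second, \emph{the Hilbert--Schmidt orthogonal projection $Q$ onto a $J^*$-algebra $Z$ of matrices is contractive in the operator norm.} Indeed, let $z=Qc\neq0$. The partial isometry $e=\lim_j(zz^*)^jz/\|z\|^{2j+1}$ lies in $Z$, and
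$$\|z\|\operatorname{rank}e=\tr(ze^*)=\tr(ce^*)\leq\|c\|\operatorname{rank}e.$$

\subsection{Admissible subspaces}

Let $X\subset A$ satisfy \eqref{nehari}. Call a linear subspace $I\subset A$ \emph{admissible} if
\begin{equation}\label{adm}
\left|\int k(\psi)\right|\leq\|k\|_1\,\|\psi+h+e\|_\infty
\end{equation}
for all holomorphic polynomials $k$ with values in $Y$ and all $\psi\in\mathcal P(X)$, $h\in\mathcal P_+(A)$, $e\in\mathcal P(I)$. By \eqref{nehari} the zero subspace is admissible. Closures and unions of chains of admissible subspaces are admissible. So there is a maximal admissible subspace $I$, which we fix, and it is closed. Taking constants in \eqref{adm} we get
\begin{equation}\label{const}
\|a\|\leq\|a+c\|,\qquad a\in X,\ c\in I.
\end{equation}

\begin{prop}\label{module}
If $v,a\in X$ and $c\in I$, then
$$vc^*v\in I,\qquad\{v,a,c\}\in I,\qquad va^*v\in X+I.$$
\end{prop}

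\begin{proof}
\emph{Step 1: two variables.} We order the frequencies on the torus lexicographically, as in \cite{HL}. Let $H_+$ consist of the functions in $L^\infty(\TT^2)$ whose Fourier series contain only monomials $\tau^i\zeta^j$ with $j>0$, or with $j=0$ and $i>0$. Let $k\in L^1(\TT^2,Y)$ contain only these monomials and a constant. Then \eqref{adm} holds on $\TT^2$ for
$$\psi\in L^\infty\otimes X,\qquad h\in H_+\otimes A,\qquad e\in L^\infty\otimes I,$$
where the tensor products are algebraic. Indeed, Fej\'er means reduce the claim to trigonometric polynomials. For these we substitute $\zeta=\tau^N$ and let $N\to\infty$.

By the Hahn--Banach theorem there is a functional $\Lambda$ on the $C^*$-algebra $L^\infty(\TT^2)\otimes_{\min}A$ such that
\begin{equation}\label{Lambda}
\|\Lambda\|\leq\|k\|_1,\qquad\Lambda(\psi+h+e)=\int k(\psi)
\end{equation}
for all $\psi,h,e$ as above.

\emph{Step 2: extremal discs and their duals.} Fix $v\in B$. For $x\in Y$ minimize
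$$\|k\|_1-\re k'(0)(v)$$
over all $k\in H^1(Y)$ with $k(0)=x$. This functional is at least $(1-\|v\|)\|k\|_1$, and it equals $\|x\|$ at the constant $x$. By Montel's theorem there is a minimizer $k$, and
\begin{equation}\label{kbound}
\|k\|_1\leq\|x\|/(1-\|v\|).
\end{equation}
By the Hahn--Banach theorem there is $\psi\in L^\infty(\TT,X)$ with $\|\psi\|_\infty\leq1$ and $\int k(\psi)=\|k\|_1$, and such that $\int l(\psi)=l'(0)(v)$ for all $l\in H^1(Y)$ with $l(0)=0$. Thus $g=\zeta\psi$ is a holomorphic disc in $\overline B$ with
\begin{equation}\label{pair}
g(0)=v,\qquad\int\bar\zeta\,k(g)=\|k\|_1 .
\end{equation}

The last integral equals $k'(0)(v)+x(g'(0))$. Hence the triples $(x,g,k)$ satisfying $k(0)=x$, \eqref{kbound} and \eqref{pair} form a closed set in the topology of locally uniform convergence. This set is compact over bounded sets of $x$. We may therefore choose $(g_x,k_x)$ as a Borel function of $x$.

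\emph{Step 3: two identities.} Let $y$ be a holomorphic polynomial with values in $Y$. Put
$$k(\tau,\zeta)=k_{y(\tau)}(\zeta),\qquad g(\tau,\zeta)=g_{y(\tau)}(\zeta),\qquad\psi=\bar\zeta g.$$
Since $k(\tau,0)=y(\tau)$, Step 1 applies to $k$. The functional $\Lambda$ from \eqref{Lambda} satisfies $\Lambda(\psi)=\|k\|_1=\|\Lambda\|$, so \eqref{norming} holds.

Let $T$ be the restriction of $\Lambda$ to $\mathcal P(A)$, regarded as functions of $\tau$. Then $T$ vanishes on $\mathcal P_+(A)$ and on $\mathcal P(I)$. On $\mathcal P(X)$ it is integration against $y$. Moreover
\begin{equation}\label{Tbound}
\|T\|\leq\|y\|_1/(1-\|v\|).
\end{equation}

Let $f=f(\tau)$ be a scalar trigonometric polynomial, and let $c\in a+I$ with $a\in X$. Apply the first identity in \eqref{norming} to $\bar f\bar\zeta^2c$. Its left side is $\Lambda(fgc^*g)$, and $f(gc^*g-vc^*v)\in H_+\otimes A$. We obtain
\begin{equation}\label{id1}
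T(f\,vc^*v)=\int f(\tau)\,\theta(y(\tau)),\qquad\text{where }\theta(x)=\tfrac12\,\overline{k_x''(0)(a)} .
\end{equation}
Next let $a\in X$, and suppose that $c\in A$ satisfies $\{X,c,X\}\subset I$. Apply the second identity in \eqref{norming} with $b=\bar f\bar\zeta a$. Its right side vanishes, and its left side is $\Lambda(f\{g,a,c\})$. Hence
\begin{equation}\label{id2}
T(f\{v,a,c\})=0 .
\end{equation}

\emph{Step 4: using maximality.} Repeat the construction with $tv$ in place of $v$, where $0<t<1$, and denote the resulting objects by $T_t$ and $\theta_t$. By \eqref{Tbound}, $\limsup_{t\to0}\|T_t\|\leq\|y\|_1$. Suppose that $d\in A$ and that $T_t(fd)\to0$ for every $f$, along a sequence $t\to0$. Then \eqref{adm} holds for $k=y$ with $I+\CC d$ in place of $I$. If this is so for all $y$, or for almost all translates $y+x_0$ of each $y$, then $I+\CC d$ is admissible, and therefore $d\in I$.

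If $c\in I$, then $a=0$ in \eqref{id1}, so $T_t(fvc^*v)=0$. Hence $vc^*v\in I$. Polarization gives $\{X,c,X\}\subset I$. Now \eqref{id2} gives $\{v,a,c\}\in I$ in the same way.

Finally let $c=a\in X$. Take $f=\tau$ and $y=x_0+\tau x_1$ in \eqref{id1}. Since $T_t$ vanishes on $\mathcal P_+(A)$,
$$\int\tau\,\theta_t(x_0+\tau x_1)=0\qquad\text{for all }x_0,x_1\in Y.$$
The mollifications of $\theta_t$ satisfy the same condition, so they are holomorphic. Thus $\theta_t$ agrees almost everywhere with an entire function. By \eqref{kbound} we have $|\theta_t(x)|\leq C\|x\|$, so this function is linear. Write $\theta_t(x)=t^2x(q_t)$ almost everywhere, with $q_t\in X$.

Taking $y$ constant and $f=1$ in \eqref{id1}, we get $\|q_t\|\leq\|v\|^2\|a\|/(1-\|v\|)$. Choose $t_j\to0$ such that $q_{t_j}\to q$. By Fubini's theorem, for almost every translate of a given $y$, formula \eqref{id1} reads $T_{t_j}(fva^*v)=T_{t_j}(fq_{t_j})$ for all $j$ and $f$. So $T_{t_j}(f(va^*v-q))\to0$, and $va^*v-q\in I$.

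This proves the proposition for $v\in B$, and the general case follows by homogeneity.
\end{proof}

\subsection{Construction of the projection}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $A$ act in its universal representation. Call a pair of unit vectors $(\xi,\eta)$ \emph{good} if $\langle c\xi,\eta\rangle=0$ for all $c\in I$, and $w\xi=\eta$ for some $w\in\overline B$. In that case $w^*\eta=\xi$. By \eqref{const}, every $x\in Y$ of norm one has a norm-one extension to $A$ vanishing on $I$. So $x$ is represented by a good pair. Let $H$ and $K$ be the closed spans of the first and second members of all good pairs.

For $v,a\in X$ write $va^*v=q+\Delta$ with $q\in X$ and $\Delta\in I$. Direct expansion shows that
$$\{va^*v,c,w\}=\{v,a,\{v,c,w\}\}-v\{a,w,c\}^*v .$$
By Proposition~\ref{module} this element lies in $I$ when $c\in I$ and $w\in X$, and so does $\{q,c,w\}$. Taking $c=\Delta$ we find that $\{\Delta,\Delta,w\}\in I$. For a good pair and the corresponding $w$ this gives
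$$0=\langle(\Delta\Delta^*w+w\Delta^*\Delta)\xi,\eta\rangle=\|\Delta^*\eta\|^2+\|\Delta\xi\|^2 .$$
Hence $va^*v=q$ on $H$.

For $a\in X$ the operator $c\mapsto i\{a,a,c\}$ preserves $I$ and $X+I$, by Proposition~\ref{module} and polarization. So do the isometries
$$\gamma_t(c)=e^{itaa^*}c\,e^{ita^*a},\qquad t\in\RR,$$
which it generates. Given a good pair $(\xi,\eta)$, put $\xi'=e^{ita^*a}\xi$ and $\eta'=e^{-itaa^*}\eta$. The functional $\langle c\xi',\eta'\rangle=\langle\gamma_t(c)\xi,\eta\rangle$ vanishes on $I$. It equals $1$ at the $X$-component of $\gamma_{-t}(w)$, and this component lies in $\overline B$ by \eqref{const}. So $(\xi',\eta')$ is good.

Differentiating in $t$ and polarizing, we see that $H$ is invariant under $a^*b$ and $K$ is invariant under $ab^*$, for all $a,b\in X$. Since $a\xi=aw^*\eta$ and $a^*\eta=a^*w\xi$, it follows that $XH\subset K$ and $X^*K\subset H$. Thus $a\mapsto a|_H$ maps $X$ onto a $J^*$-algebra of operators from $H$ to $K$. This map is isometric, because good pairs represent all norm-one functionals on $X$.

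Consider the $*$-algebra on $H\oplus K$ generated by these operators and by the two coordinate projections. It is finite-dimensional. Indeed, a non-zero word in a basis of $X|_H$ and its adjoints must alternate between the two kinds of letters. We have $ab^*c+cb^*a\in X|_H$, together with the adjoint relation. So, modulo shorter words, such a word is antisymmetric in the letters standing in odd positions. Hence every word of length greater than $2\dim X$ is a combination of shorter ones.

This $C^*$-algebra therefore acts faithfully, and hence isometrically, on a finite-dimensional invariant subspace $H_0\oplus K_0$. Let $\pi(c):H_0\to K_0$ be the compression of $c\in A$. Then $\pi$ is a contraction on $A$, and it maps $X$ isometrically onto a $J^*$-algebra $Z$ of matrices. If $Q$ is the Hilbert--Schmidt projection onto $Z$, then $(\pi|_X)^{-1}Q\pi$ is a contractive projection of $A$ onto $X$.
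\end{proof}

\subsection{Back to interpolation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
A product of classical Cartan domains is the unit ball of a $J^*$-algebra $Z\subset\CC^{N\times N}$. The projection $Q$ turns solutions in $\R_N$ into solutions in this ball. So the inclusion into $\R_N$ decides all finite problems.

Conversely, let $\FF$ decide all finite problems, and let $\Phi$, $A$, $X$ be as in Section 2. By Theorem~\ref{thm3} and Lemma~\ref{bihol} it suffices to verify \eqref{nehari}. Let $\psi\in\mathcal P(X)$ and $h\in\mathcal P_+(A)$ satisfy $\|\psi+h\|_\infty\leq1$. We may assume that $\psi=\bar\zeta^sp(\zeta)$, where $p$ is a polynomial of degree at most $s$.

For $N>s+1$ consider the germ $u=\la^Np(\la)$ in the chart at $o$. We have $\Phi\circ u=\la^Np+O(\la^{2N})$. This agrees modulo $\la^{N+s+1}$ with the polynomial $\la^{N+s}(\psi+h)$, which is bounded by $1$ on $\DD$. Lemma~\ref{jets} gives $f\in\OO(\DD,D)$ such that, in the chart,
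$$f=\la^N\sum_{j\geq0}g_j\la^j,\qquad g_j\in X,\qquad\sum_{j\leq s}g_j\la^j=p .$$
The map $\la^{-N}\Phi\circ f$ is bounded by $1$, and its first $N$ Taylor coefficients are $g_0,\dots,g_{N-1}$. Its Fej\'er mean
$$\sigma_N=\sum_{j<N}(1-j/N)g_j\zeta^j$$
is therefore an $X$-valued polynomial of norm at most $1$. Modulo $\mathcal P_+(X)$, the function $\bar\zeta^s\sigma_N$ differs from $\psi$ by $O(1/N)$. Letting $N\to\infty$ we get $\operatorname{dist}(\psi,\mathcal P_+(X))\leq1$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (a) follows from Theorem~\ref{thm1} and Remark~\ref{convex}.

In (b) the condition is clearly necessary. Suppose that it holds. Realize $\R$ as the unit ball of a $J^*$-algebra in $A=\CC^{N\times N}$, and apply an automorphism so that $0\in V$. The manifold $V$ is taut, and its inclusion into $\R_N$ decides all finite problems. The preceding proof, with $o=0$, gives a contractive projection $P$ of $A$ onto $X=T_0V$ such that $P|_V:V\to B$ is biholomorphic. Then $(P|_V)^{-1}\circ P$ retracts $\R$ onto $V$.
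\end{proof}

\noindent Problem. Is a bounded number of nodes enough in Theorem~\ref{thm2}? On which taut manifolds is every weak $3$-extremal a $3$-complex geodesic?

\end{document}
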